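\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\spa}{\mathrm{Span}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\title{Sharp Migration Tradeoffs in Dynamic Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Dynamic Bin Packing}, $n$ items enter and leave a system online, and an algorithm pays for every bin for as long as the bin is in use. Suppose that it may perform $\alpha n$ migrations, where $\alpha<1$. Mellou, Molinaro, and Zhou showed how to use at most $(4/\alpha+2)\OPT_t+O(\log\rho)$ bins at every time $t$, where $\rho$ is the peak number of items, and proved a lower bound of about $1/(16\alpha)$ on the competitive ratio. We ask whether the logarithmic term is needed, and what the right constant is.

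We remove the logarithmic term and determine the constant. With no additive term at all, the optimal competitive ratio as $\alpha\to0$ is $(1+o(1))/\alpha$ for deterministic algorithms and $(1+o(1))/(2\alpha)$ for randomized algorithms. The upper bounds hold at every time and for arbitrary migration costs.

If an additive constant is allowed, the results are sharper. The optimal randomized ratio is $1/(2\alpha)+O(1)$. The optimal deterministic ratio lies between $1/\alpha$ and $\lceil1/\alpha\rceil$, and it equals $1/\alpha$ if and only if $1/\alpha$ is an integer. In that case we also determine, up to logarithmic factors, how fast the additive constant must grow as the ratio approaches $1/\alpha$.
\end{abstract}

\section{Introduction}

We consider \emph{online fully dynamic Bin Packing} with migrations. Items $i=1,\dots,n$ with sizes $s_i\in[0,1]$ arrive over time and must be kept in bins of capacity $1$ until they depart. The algorithm is \emph{non-clairvoyant}: it sees the size of an item on arrival, and learns of the departure only when it happens. A bin is \emph{open} while it holds an item. The cost $\ALG$ of the algorithm is its \emph{total active time}, the integral over time of the number of open bins. The benchmark is $\OPT=\int\OPT_t\,\mathrm{d}t$, where $\OPT_t$ is the least number of bins that can hold the items present at time $t$.

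If items can never be moved, the best competitive ratio is $\Theta(\mu)$, where $\mu$ is the ratio between the longest and shortest durations~\cite{LTC,TLRC}. With a large constant number of \emph{migrations} per item, the asymptotic ratio can be brought arbitrarily close to a constant $\approx1.387$~\cite{Feldkord}. In applications such as virtual machine placement, however, only a small fraction of the items can be moved. We say that an algorithm has \emph{budget} $\alpha$ if it makes at most $\alpha n$ migrations on every instance with $n$ items.

Budgets below $1$ were first studied by Mellou, Molinaro, and Zhou~\cite{MMZ}, whose bounds are, to our knowledge, still the best known. Written in terms of the budget, their Theorem~2 gives a deterministic algorithm that has at most
\begin{equation}\label{eq:mmz}
\Big(\frac4\alpha+2\Big)\OPT_t+O(\log\rho)
\end{equation}
open bins at every time $t$, where $\rho$ is the largest number of items ever present together. Their Theorem~3 gives a lower bound of $\frac14\lfloor\frac1{4\alpha}\rfloor$ on the competitive ratio, even with randomization.

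These results leave two gaps. First, $\rho$ can be huge while $\OPT_t=1$, so \eqref{eq:mmz} bounds the competitive ratio only by $O(1/\alpha+\log\rho)$, which is not a function of $\alpha$ alone. Second, the leading constants differ by a factor of $64$. If $1\%$ of the items may be migrated, the known bounds are $6.25$ and $402$.

\begin{quote}
\emph{Does a budget of $\alpha$ guarantee a competitive ratio that depends only on $\alpha$? If so, what is that ratio?}
\end{quote}

\subsection{Our Results}

Let $\spa$ be the total time during which some item is present, so that $\spa\le\OPT$. For $A\ge0$, an algorithm is \emph{$(R,A)$-competitive} if $\ALG\le R\cdot\OPT+A\cdot\spa$ on every instance. This holds, in particular, if it always has at most $R\cdot\OPT_t+A$ open bins. We prove all upper bounds in this per-time form, and all lower bounds for total active time. For randomized algorithms the instance is fixed in advance, and both cost and budget are measured in expectation. For a given budget, the \emph{optimal absolute ratio} is the infimum of the values $R$ achievable with $A=0$. The \emph{optimal asymptotic ratio} is the infimum of those achievable with some finite $A$.

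\medskip\noindent\textbf{The deterministic tradeoff.}
Our first result is that migrating one item in $k$ gives ratio $k$.

\begin{thm}\label{thm:exact}
For every integer $k\ge2$ and every $\e\in(0,1]$, there is a deterministic online algorithm that makes at most $n/k$ migrations and at every time $t$ has at most
$(1+\e)\,k\cdot\OPT_t+O\big(\frac1\e\log\frac k\e\big)$ open bins.
\end{thm}

One might hope to lower the ratio, to allow non-integer $k$, or to take $\e=0$. None of these is possible.

\begin{thm}\label{thm:lb}
Let $\alpha\in(0,1)$, and consider a deterministic $(R,A)$-competitive algorithm with budget $\alpha$.
\begin{enumerate}
\item[(i)] We have $R\ge1/\alpha$.
\item[(ii)] If $1/\alpha$ is not an integer, then $R\ge1/\alpha+\gamma$, where $\gamma>0$ depends only on $\alpha$.
\item[(iii)] If $\alpha\le\frac12$ and $R\le(1+\e)/\alpha$ with $\e\in(0,\frac12]$, then $A+\frac4\alpha=\Omega\big(\frac1{\e\log(1/\e)}\big)$.
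\end{enumerate}
\end{thm}

Thus the optimal deterministic asymptotic ratio equals $1/\alpha$ exactly when $1/\alpha$ is an integer. For a budget of $1\%$ it is $100$. For fixed $k$, the additive term of Theorem~\ref{thm:exact} is optimal up to a factor $O(\log^2\frac1\e)$ as $\e\to0$.

\medskip\noindent\textbf{No additive term, and arbitrary costs.}
In the \emph{general-cost} model of~\cite{Feldkord}, item $i$ reveals on arrival a cost $w_i>0$, which is paid whenever the item is migrated. Budget $\alpha$ then means total migration cost at most $\alpha W$, where $W=\sum_iw_i$. Counting migrations is the \emph{unit-cost} case $w_i=1$.

\begin{thm}\label{thm:absolute}
For every $\alpha\in(0,\frac12]$, there is a deterministic online algorithm with budget $\alpha$ in the general-cost model that at every time $t$ has at most
$\Big(\frac1\alpha+O\Big(\sqrt{\frac1\alpha\log\frac1\alpha}\Big)\Big)\OPT_t$ open bins.
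\end{thm}

\medskip\noindent\textbf{The randomized tradeoff.}
Randomization saves a factor of two, and no more.

\begin{thm}\label{thm:rand}
Let $\alpha>0$, and let $L$ be an integer with $4\le L\le\frac1{2\alpha}$. There is a randomized online algorithm with budget $\alpha$ in the general-cost model that, for every outcome of its random choices, at every time $t$ has at most
$\frac{1+O(1/L)}{2\alpha}\,\OPT_t+O\big(L^2\log\frac1\alpha\big)$ open bins.
\end{thm}

\begin{thm}\label{thm:randlb}
Every randomized $(R,A)$-competitive algorithm with budget $\alpha$ in the unit-cost model has $R\ge\frac1{2\alpha}$.
\end{thm}

The table summarizes the bounds on the optimal ratios for unit costs. Its last row uses Theorem~\ref{thm:rand} with $L=\lfloor\frac1{2\alpha}\rfloor$ and $L=\lceil\alpha^{-1/3}\rceil$, for small $\alpha$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
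& lower bound & upper bound (asymptotic) & upper bound (absolute)\\\hline
deterministic & $\frac1\alpha$ & $\lceil\frac1\alpha\rceil$ & $\frac1\alpha+O\big(\alpha^{-1/2}\log^{1/2}\frac1\alpha\big)$\\
randomized & $\frac1{2\alpha}$ & $\frac1{2\alpha}+O(1)$ & $\frac1{2\alpha}+O\big(\alpha^{-2/3}\log\frac1\alpha\big)$
\end{tabular}
\end{center}
We do not determine the lower-order terms. In particular, for non-integer $1/\alpha$ we only locate the deterministic asymptotic ratio in the interval $(1/\alpha,\lceil1/\alpha\rceil]$.

\subsection{Technical Overview}

\noindent\textbf{Removing the logarithm (Section~\ref{sec:core}).}
As in~\cite{MMZ}, we empty bins whose load has fallen below a threshold $\theta$, and charge the migrations to departures. The difficulty is that the departure of a few large items cannot pay for moving many tiny ones. The algorithm of~\cite{MMZ} therefore gives each size class its own bins, and one partly filled bin per class produces the term $\log\rho$.

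We let widely separated classes share bins, with \emph{smaller} items taking priority. An item runs First Fit as if the lower-priority items were absent, and evicts them if necessary. Evictions are cheap because the evicted items are much larger, and hence fewer. Now consider the prefix of the bin list that holds all items of a given priority or higher. It grows only when these items themselves fill it. So when it has a lot of room, that room was created by departures of items small enough to pay for the migrations.

\medskip\noindent\textbf{The exact constant (Section~\ref{sec:exact}).}
We empty a bin by merging it into another bin of low load. This moves volume at most $\theta$ and removes a whole bin of free space, so the migration rate is essentially $\theta$. For items that are not tiny, we choose size classes in which rounding loses nothing when $k$ is an integer.

\medskip\noindent\textbf{Randomization (Section~\ref{sec:rand}).}
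Against a deterministic algorithm, the adversary can arrange that every emptied bin has load almost $\theta$. Our randomized algorithm empties a group of bins in random order while their average load falls from $\theta$ to $0$. The average emptied bin then has load about $\theta/2$.

\subsection{Additional Related Work}

\noindent\textbf{Other models.}
For \emph{size costs} $w_i=s_i$, the appendix of~\cite{MMZ} already obtains $(1/\alpha+2)\OPT_t+1$ bins. Theorems~\ref{thm:lb}(i) and~\ref{thm:randlb} use items of a single size, so they also hold for size costs. Hence that bound is nearly optimal for deterministic algorithms, and Theorem~\ref{thm:rand} halves its leading term. Large budgets are studied in~\cite{BJK,Feldkord}, and the clairvoyant problem without migrations in~\cite{AV}. We do not address the results of~\cite{MMZ} on sublinear migrations and on migration delays.

\medskip\noindent\textbf{Sources of techniques.}
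Packing an item while ignoring lower-priority items, and then reinserting the displaced ones, is the \emph{myopic} packing of Ivkovi\'c and Lloyd~\cite{IL98}; there the larger items have priority. Ordering small items by their ratio of cost to size appears in~\cite{GGKW,Feldkord}. The classes of Section~\ref{sec:exact} are a coarsening of the Harmonic classes of Lee and Lee~\cite{LL}. The proof of Theorem~\ref{thm:lb}(ii) repeatedly adds and removes large items on top of tiny ones, as do the lower bounds of~\cite{IL96,BBGR,GGKW}. The adversary for Theorem~\ref{thm:lb}(iii) is inspired by the lower bound for online sorting of Aamand et al.~\cite{AABK}. The instance for Theorem~\ref{thm:randlb} extends the two-duration random instance of~\cite{MMZ} to many durations.

\section{The Logarithmic Term Is Not Needed}\label{sec:core}

We first fix some conventions. Simultaneous arrivals and departures are handled one at a time, and migrations are instantaneous. The \emph{volume} of a set of items is its total size, and the \emph{load} of a bin is the volume of its items. Let $\vol_t$ be the volume present at time $t$. Whenever an item is present, $\OPT_t\ge\max\{1,\vol_t\}$. Our algorithms keep all items of size $0$ in one extra bin, which does not affect the stated bounds, so we assume that sizes are positive. We write $x^+=\max\{x,0\}$.

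This section gives a subroutine for small items with general costs, which is used in all our upper bounds.

\subsection{Algorithm}

The parameters are $\eta\in(0,1]$ and $\theta,\sigma>0$ with $\theta+\sigma\le\frac12$. All items have size at most $\sigma$. Set
\[
h=1-2\sigma\ge2\theta,\qquad
K=\Big\lceil\log_{1+\eta}\Big(2+\frac1{\eta\theta}\Big)\Big\rceil=O\Big(\frac1\eta\log\frac1{\eta\theta}\Big),\qquad
\Lambda=(1+\eta)^K .
\]
Round the \emph{density} $w_i/s_i$ of item $i$ up to the nearest integer power $(1+\eta)^{q_i}$. The \emph{rounded cost} $\hat w_i=s_i(1+\eta)^{q_i}$ lies in $[w_i,(1+\eta)w_i]$. Write $q_i=cK+\tau$ with integers $c$ and $0\le\tau<K$. We call $\tau$ the \emph{track} and $c$ the \emph{rank} of the item. Within a track, items of rank $c$ have rounded density $d_c=(1+\eta)^\tau\Lambda^c$.

Each track runs its own copy of Algorithm~\ref{alg:core} on its own ordered list of bins. Let $\ell_c(B)$ be the volume of the items of rank \emph{at least} $c$ in bin $B$. A bin is \emph{light} if its load is less than $\theta$. The algorithm has two modes; the retire mode is used only in Section~\ref{sec:rand}.

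\begin{algorithm}[ht]
\DontPrintSemicolon
On an arrival, put the new item in a queue.\;
On a departure, remove the item. If its bin is now empty, delete the bin from the list.\;
\While{the queue is not empty}{
Take an item from the queue, and let $c$ be its rank.\;
\emph{Place} it in the first bin $B$ with $\ell_c(B)<h$, appending a new bin $B$ if there is none.\;
While $B$ has load greater than $1$, \emph{evict} an item of lowest rank from $B$ to the queue.\;
}
\While{the list has at least four light bins}{
\emph{Drop} the last light bin $B$ from the list.\;
In \emph{merge mode}, move all items of $B$ to one other light bin of the list.\;
In \emph{retire mode}, leave them in $B$; the list takes no further notice of them.\;
}
\caption{Handling one event in one track}\label{alg:core}
\end{algorithm}

Right after an item of rank $c$ is placed in $B$, we have
\begin{equation}\label{eq:placed}
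\ell_c(B)<h+\sigma=1-\sigma .
\end{equation}
So the placement evicts only items of rank less than $c$. Since finitely many items are present, the first loop terminates. Merges are feasible because $2\theta\le h$. Only the packing at the end of an event is implemented, so the migration cost is at most the cost of all evictions and merges.

\subsection{Analysis}

Fix a track, and let $\hat W$ be the total rounded cost of its items. The next two lemmas hold in both modes. We begin with the evictions.

\begin{lemma}\label{lem:evict}
The total cost of the evictions is at most $\eta\theta\,\hat W$.
\end{lemma}

\begin{proof}
Let $I_c$ be the total volume of the arriving items of rank $c$. Let $E_c$ be the volume of the evicted items of rank $c$, counted with multiplicity. Consider the potential
\[
\Psi_c=\sum_{B\text{ in the list}}\big(\ell_c(B)-(1-\sigma)\big)^+ ,
\]
which starts at $0$. By \eqref{eq:placed}, placing an item of rank $c$ does not increase it. Neither does a merge, whose resulting bin has load less than $h$. So $\Psi_c$ increases only when an item of rank greater than $c$ is placed, and then by at most the size of that item. When an item of rank $c$ and size $s\le\sigma$ is evicted from $B$, the value $\ell_c(B)$ is the entire load of $B$ and exceeds $1$. Hence $\Psi_c$ decreases by exactly $s$. It follows that $E_c\le\sum_{c'>c}(I_{c'}+E_{c'})$.

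The evictions cost at most $X=\sum_cd_cE_c$. Since $\sum_{c<c'}d_c=d_{c'}/(\Lambda-1)$, we get $X\le(\hat W+X)/(\Lambda-1)$. Therefore $X\le\hat W/(\Lambda-2)\le\eta\theta\,\hat W$.
\end{proof}

The main step is to bound the drops. For a dropped bin $B$, let $d(B)$ be the largest rounded density of an item in $B$ at the moment of the drop. Let $\kappa=h$ in merge mode and $\kappa=h-\theta$ in retire mode.

\begin{lemma}\label{lem:drop}
We have $\sum_{B\text{ dropped}}d(B)\le\hat W/\kappa$.
\end{lemma}

\begin{proof}
Fix an integer $c$, and call an item \emph{high} if its rank is at least $c$. Let $\mathcal P$ be the shortest prefix of the list that includes every bin of the list holding a high item. Define
\[
F=\sum_{B\in\mathcal P}\big(h-\ell_c(B)\big)^+,\qquad\Phi=(F-h)^+ .
\]
Initially $\Phi=0$. Placements, evictions and departures of items that are not high leave $F$ unchanged, and deleting an empty bin cannot increase it. We go through the other operations.

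\emph{A high item is placed in $B$.} If $B\in\mathcal P$, then $F$ does not increase. Otherwise the new prefix ends at $B$. Let $c'\ge c$ be the rank of the item. Every earlier bin $B'$ was skipped, so $\ell_c(B')\ge\ell_{c'}(B')\ge h$. Only $B$ now contributes to $F$, so $F\le h$ and $\Phi=0$.

\emph{A high item is evicted from $B$.} Then all items of $B$ are high, so $\ell_c(B)>1-\sigma>h$ both before and after the eviction. Neither $\mathcal P$ nor $F$ changes.

\emph{A high item of size $s$ departs.} The prefix does not grow, so $\Phi$ increases by at most $s$.

\emph{A bin $B$ is dropped.} If $B\notin\mathcal P$, then it holds no high item and $F$ is unchanged. Suppose $B\in\mathcal P$, which is the case whenever $B$ holds a high item. Since $B$ is the last light bin, $\mathcal P$ has at least four light bins. Thus $F\ge4(h-\theta)\ge2h$ and $\Phi\ge h\ge\kappa$. The new prefix is contained in $\mathcal P\setminus\{B\}$. In retire mode, $F$ loses the term of $B$, which is at least $h-\theta$. In merge mode, let $B'\in\mathcal P$ receive the items. The two terms $h-\ell_c(B)$ and $h-\ell_c(B')$ are replaced by $h-\ell_c(B)-\ell_c(B')\ge0$, which is a decrease of $h$. In both modes, $\Phi$ decreases by at least $\kappa$.

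Since $\Phi$ is never negative, we conclude that for every $c$,
\[
\kappa\cdot\#\{B\text{ dropped}:d(B)\ge d_c\}\ \le\sum_{i:\ \mathrm{rank}(i)\ge c}s_i .
\]
Multiply by $d_c-d_{c-1}$ and sum over all integers $c$. Both sides telescope, giving $\kappa\sum_Bd(B)\le\hat W$.
\end{proof}

\begin{cor}\label{cor:merge}
In merge mode, the $K$ tracks together have at most $\vol_t/\theta+3K$ open bins at every time $t$. Their total migration cost is at most $\frac{(1+\eta)^2\theta}{1-2\sigma}\,W$.
\end{cor}

\begin{proof}
After each event, every track has at most three light bins, and all other bins have load at least $\theta$. Merging a dropped bin $B$ costs at most $\theta\,d(B)$. By Lemmas~\ref{lem:evict} and~\ref{lem:drop}, the total cost is at most $(\eta\theta+\theta/h)(1+\eta)W\le(1+\eta)^2\theta W/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
Let $\eta=\sqrt{\alpha\ln(1/\alpha)}$, which lies in $[\alpha,1]$, and let $\theta=\sigma=\alpha/(1+5\eta)\le\frac15$. Give every item of size greater than $\theta$ its own bin, and run the subroutine in merge mode on the other items. The budget is respected, because
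\[
\frac{(1+\eta)^2\theta}{1-2\theta}=\frac{(1+\eta)^2\alpha}{1+5\eta-2\alpha}\le\frac{(1+3\eta)\alpha}{1+3\eta}=\alpha .
\]
At most $\frac{1+5\eta}\alpha\vol_t+3K$ bins are open, and $K=O(\frac1\eta\log\frac1\alpha)=O(\eta/\alpha)$. When an item is present, this is at most $(1/\alpha+O(\eta/\alpha))\OPT_t$. When no item is present, no bin is open.
\end{proof}

\section{$n/k$ Migrations Give Ratio $k$}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. Corollary~\ref{cor:merge} loses a factor $1-2\sigma$, so we apply it only to items of size $O(\e)$. The other items are handled with no loss.

\subsection{Algorithm}

Let $\eta=\sigma=\e/8$ and $\theta=\frac1{(1+\e)k}$. Since $k\ge2$ and $\e\le1$, we have $\theta+\sigma\le\frac12$. We pack three kinds of items separately.
\begin{itemize}
\item An item of size greater than $1/k$ is \emph{large} and gets its own bin.
\item Any other item of size at most $\sigma$ is \emph{small}. It goes to the subroutine of Section~\ref{sec:core}, run in merge mode with unit costs.
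\item The remaining items are \emph{medium}. A medium item has \emph{class} $j\ge1$ if its size lies in $\big(\frac1{(j+1)k},\frac1{jk}\big]$.
\end{itemize}
There are at most $4/\e$ classes. Each class $j$ has its own bins, with $jk$ \emph{slots} per bin. An arriving item takes any free slot of its class, and opens a new bin only if there is none. A bin of class $j$ is \emph{sparse} if it holds at most $j$ items. Whenever a class has four sparse bins, we move all items of one of them into another. They fit, since $2j\le jk$.

\subsection{Analysis}

\begin{lemma}\label{lem:bins}
At every time $t$, at most $(1+\e)k\,\vol_t+O(\frac1\e\log\frac k\e)$ bins are open.
\end{lemma}

\begin{proof}
A bin of class $j$ that is not sparse holds at least $j+1$ items, so its load exceeds $1/k$. So does the load of a bin with a large item. There are at most $12/\e$ sparse bins. Corollary~\ref{cor:merge} covers the small items, with $K=O(\frac1\e\log\frac k\e)$.
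\end{proof}

\begin{lemma}\label{lem:migs}
The algorithm makes at most $n/k$ migrations.
\end{lemma}

\begin{proof}
We have $(1+\e/8)^2\le1+\e/2\le(1+\e)(1-\e/4)$. By Corollary~\ref{cor:merge}, the small items therefore incur at most $(1+\e)\theta=1/k$ migrations per item. Large items never move.

Consider a class $j$ with $n_j$ items in total. Let $F$ be the number of free slots in its open bins, and let $\Phi=(F-jk)^+$. A bin is opened only when $F=0$, so arrivals do not increase $\Phi$. A departure increases it by at most $1$. Before a merge we have $F\ge4(jk-j)\ge2jk$, and the merge decreases $F$, and hence $\Phi$, by $jk$. So there are at most $n_j/(jk)$ merges. Each moves at most $j$ items, for a total of at most $n_j/k$.
\end{proof}

Theorem~\ref{thm:exact} follows from Lemmas~\ref{lem:bins} and~\ref{lem:migs}. The matching lower bounds are proved in Appendix~\ref{app:det}.

\section{Randomization Saves a Factor of Two}\label{sec:rand}

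In this section we prove Theorem~\ref{thm:rand}. The matching lower bound is proved in Appendix~\ref{app:rand}.

\subsection{Algorithm}

Let $\eta=1/L$ and $\theta=\sigma=2\alpha/(1+C/L)$, where $C>0$ is an absolute constant chosen below. Note that $\theta\le1/L\le\frac14$. Every item of size greater than $\theta$ gets its own bin. The other items go to the subroutine of Section~\ref{sec:core} in \emph{retire} mode, with their sizes divided by $L-1$ and their costs unchanged.

We call a bin of this subroutine a \emph{group}. A group holds true volume at most $L-1$, and we implement it with $L$ real bins. After each event, we take out the items whose group has changed. We then put them, and the new item if there is one, one at a time into a least loaded bin of their group, breaking ties deterministically. That bin has load at most $1-1/L\le1-\theta$, so the item fits.

When a group is dropped, we number its bins $1,\dots,L$ in uniformly random order. Let $V$ denote the true volume of those of its items that have not yet departed. This quantity is initially less than $\theta(L-1)<1$, and it never increases. For $i=L,L-1,\dots,1$, at the first moment at which $V\le i\theta$ we do the following.
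\begin{itemize}
\item If $i\ge2$, move all items of bin $i$ to bin $1$. They fit, since $V<1$.
\item If $i=1$, move all items of bin $1$ to a common \emph{pool}.
\end{itemize}
The pool treats these items as new arrivals with their true sizes. It packs them with a separate copy of the subroutine in \emph{merge} mode, using the same $\eta,\theta,\sigma$.

\subsection{Analysis}

\begin{lemma}\label{lem:rbins}
At every time $t$, at most $\frac L{(L-1)\theta}\vol_t+3K(L+1)$ bins are open.
\end{lemma}

\begin{proof}
A bin dedicated to one item has load greater than $\theta$. A group that is in a list and is not light uses at most $L$ bins for true volume at least $\theta(L-1)$. The light groups in the lists use at most $3KL$ bins. In a dropped group, bin $i$ is open only while $V>i\theta$. So the group uses at most $V/\theta$ bins, and none once its items have gone to the pool. By Corollary~\ref{cor:merge}, the pool uses at most $3K$ bins plus $1/\theta$ times its volume. Each item is counted once in these bounds, so we can add them.
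\end{proof}

\begin{lemma}\label{lem:rmigs}
For a suitable absolute constant $C$, the expected migration cost is at most $\alpha W$.
\end{lemma}

\begin{proof}
The lists evolve deterministically. So the dropped groups, the contents of their bins at the drop, and the evolution of $V$ in each of them do not depend on the random choices.

Fix a dropped group $G$ and $i\ge2$. Bin $i$ is a uniformly random bin of $G$, and it receives no items after the drop. It is emptied at a deterministic moment at which $V\le i\theta$. Its expected load at that moment is therefore at most $i\theta/L$. Summing over $i$, the expected volume moved to bin $1$ is at most $\theta(L+1)/2$.

A further volume of at most $\theta$ moves to the pool. By Corollary~\ref{cor:merge}, migrations inside the pool cost at most $\frac{(1+\eta)^2\theta}{1-2\theta}\le1$ times the total cost of the items entering it. We account for them by charging each move to the pool twice.

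Because sizes were divided by $L-1$, an item of $G$ with true size $s$ has cost at most $s\,d(G)/(L-1)$. The expected charge to $G$ is thus at most $\frac{\theta(L+5)}{2(L-1)}\,d(G)$. Now apply Lemma~\ref{lem:drop} with $\kappa=1-3\theta\ge1-3/L$, and add the evictions using Lemma~\ref{lem:evict}. The expected cost is at most
\[
\Big(1+\frac1L\Big)\Big(\frac{L+5}{(L-1)(1-3/L)}+\frac2L\Big)\frac\theta2\,W\ \le\ \Big(1+\frac CL\Big)\frac\theta2\,W=\alpha W ,
\]
where $C$ is chosen so that the inequality holds for all $L\ge4$.
\end{proof}

Since $\frac L{(L-1)\theta}=\frac{1+O(1/L)}{2\alpha}$ and $K=O(L\log\frac1\alpha)$, Lemmas~\ref{lem:rbins} and~\ref{lem:rmigs} prove Theorem~\ref{thm:rand}.

\begin{thebibliography}{99}
\bibitem{AABK} A.~Aamand, M.~Abrahamsen, L.~Beretta, and L.~Kleist. Online sorting and translational packing of convex polygons. In \emph{SODA}, 2023. arXiv:2112.03791.
\bibitem{AV} Y.~Azar and D.~Vainstein. Tight bounds for clairvoyant dynamic bin packing. \emph{ACM Trans. Parallel Comput.}, 2019.
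\bibitem{BBGR} J.~Balogh, J.~B\'ek\'esi, G.~Galambos, and G.~Reinelt. Lower bound for the online bin packing problem with restricted repacking. \emph{SIAM J. Comput.}, 2008.
\bibitem{BJK} S.~Berndt, K.~Jansen, and K.-M.~Klein. Fully dynamic bin packing revisited. \emph{Math. Program.}, 2020.
\bibitem{Feldkord} B.~Feldkord, M.~Feldotto, A.~Gupta, G.~Guruganesh, A.~Kumar, S.~Riechers, and D.~Wajc. Fully-dynamic bin packing with little repacking. In \emph{ICALP}, 2018.
\bibitem{GGKW} A.~Gupta, G.~Guruganesh, A.~Kumar, and D.~Wajc. Fully-dynamic bin packing with limited repacking. arXiv:1711.02078, 2017.
\bibitem{IL96} Z.~Ivkovi\'c and E.~L.~Lloyd. A fundamental restriction on fully dynamic maintenance of bin packing. \emph{Inform. Process. Lett.}, 1996.
\bibitem{IL98} Z.~Ivkovi\'c and E.~L.~Lloyd. Fully dynamic algorithms for bin packing: Being (mostly) myopic helps. \emph{SIAM J. Comput.}, 1998.
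\bibitem{LL} C.~C.~Lee and D.~T.~Lee. A simple on-line bin-packing algorithm. \emph{J. ACM}, 1985.
\bibitem{LTC} Y.~Li, X.~Tang, and W.~Cai. On dynamic bin packing for resource allocation in the cloud. In \emph{SPAA}, 2014.
\bibitem{MMZ} K.~Mellou, M.~Molinaro, and R.~Zhou. The power of migrations in dynamic bin packing. In \emph{ACM SIGMETRICS}, 2025. arXiv:2408.13178.
\bibitem{TLRC} X.~Tang, Y.~Li, R.~Ren, and W.~Cai. On First Fit bin packing for online cloud server allocation. In \emph{IPDPS}, 2016.
\end{thebibliography}

\appendix

\section{Lower Bounds for Deterministic Algorithms}\label{app:det}

We prove Theorem~\ref{thm:lb}. Fix a deterministic $(R,A)$-competitive algorithm with budget $\alpha$. Items of size $1$ show that $R\ge1$. We build instances adaptively. An instance can be ended at any point by letting all items depart, so the number of migrations so far is always at most $\alpha$ times the number of arrivals so far. For a set $Y$ of items, $\OPT(Y)$ denotes the least number of bins that can hold $Y$.

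\begin{lemma}\label{lem:freeze}
Consider any point in the construction of an instance.
\begin{enumerate}
\item[(a)] If no further event occurs, then at some later time $t$ at most $R\cdot\OPT_t+A$ bins are open.
\item[(b)] Let $X$ be a set of present items. Using only departures, the adversary can reach a state in which the present items form a set $Y\subseteq X$ that occupies at most $R\cdot\OPT(Y)+A$ bins. In the meantime, every item of $X\setminus Y$ has been migrated, and no item of $Y$ has.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then at least $\lfloor R\cdot\OPT_t+A\rfloor+1$ bins are open at all later times, while $\OPT_t$ stays constant. Letting all items depart at a sufficiently late time contradicts $(R,A)$-competitiveness.

For (b), let the items outside $X$ depart, and wait as in (a). If some present items have been migrated since this process began, let them depart and wait again. Each repetition removes an item, so the process ends, and it ends in the required state.
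\end{proof}

\subsection{The Ratio Is at Least $1/\alpha$}

Fix integers $m>R$ and $j=\lceil m/R\rceil-1$, so that $Rj/m<1$. Release $n$ items of size $1/m$. Form $X$ by taking $j$ items from every bin, or all of its items if it has fewer. A bin holds at most $m$ items, so $|X|\ge jn/m$.

Apply Lemma~\ref{lem:freeze}(b), and let $Y$ occupy $N$ bins. Then $|Y|\le jN$, so $N\le R(jN/m+1)+A$. This gives $N\le(R+A)/(1-Rj/m)$, a bound independent of $n$. The budget implies $\alpha n\ge|X\setminus Y|\ge jn/m-jN$. Letting $n\to\infty$ gives $\alpha\ge j/m$, and letting $m\to\infty$ gives $\alpha\ge1/R$. This proves part~(i).

\subsection{Equality Requires $1/\alpha$ to Be an Integer}

Write $r=1/\alpha=k+\delta$, where $k\ge1$ is an integer and $0<\delta<1$. Suppose that the algorithm is $(r+\gamma,A)$-competitive. We derive a contradiction when $\gamma>0$ is small enough in terms of $\alpha$. In this subsection, constants in $O(\cdot)$ depend only on $\alpha$.

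Choose a rational $\theta$ with $\gamma\le\theta-\frac\alpha{1-\gamma}\le2\gamma$. Then $\alpha<\theta<1$ and $\theta=\alpha+O(\gamma)$. Choose an integer $M\ge(A+1)/\gamma^2$. Finally, choose an integer $m$ such that $\theta m$ is an integer and $m$ is sufficiently large in terms of $\alpha,\gamma,M$. We use \emph{grains} of size $1/m$ and \emph{blocks} of size $b=\frac1{k+1}+\gamma\le\frac1k$. A bin holds at most $k$ blocks.

Release $Mm$ grains. Form $X$ by taking $\theta m$ grains from every bin, or all of its grains if it has fewer. Then $X$ has volume at least $\theta M$. Apply Lemma~\ref{lem:freeze}(b), and let $y_0$ be the number of migrations so far.

The instance now proceeds in rounds. At the start of a round only grains are present. If $v$ is their volume, they occupy $S\le(r+\gamma)(v+1)+A$ bins, each of load at most $\theta$. Call these the \emph{old} bins, and let $S'$ of them have load at most $\frac1{k+1}$. Set
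\[
a=\Big\lfloor\frac{(k-\frac12)\,rv}\delta\Big\rfloor,\qquad p=ka+(k-1)S+S' .
\]
The round has three steps.
\begin{enumerate}
\item Release $p$ blocks.
\item Let $X$ consist of the grains not migrated in this round, together with one block from each of $a$ bins that are not old (or from as many such bins as possible). Apply Lemma~\ref{lem:freeze}(b) to obtain $Y$.
\item Apply Lemma~\ref{lem:freeze}(b) to the set of grains in $Y$. This restores the conditions for the start of a round.
\end{enumerate}
A grain departs during a round only if it was migrated in that round.

\begin{claim}\label{claim:round}
Suppose a round starts with $v\ge\gamma M$, and has $y$ migrations of grains and $z$ migrations of blocks. Then $y+z-\alpha p\ge(1-\gamma)y+1$.
\end{claim}

\begin{proof}
We have $A+1\le\gamma v$, so $v\ge1/\gamma$ and $S\le rv+O(\gamma v)$. Counting volume gives $v\le\theta S-(\theta-\frac1{k+1})S'$. Since $\theta-\frac1{k+1}\ge\alpha-\frac1{k+1}>0$, it follows that $S'=O(\gamma v)$. Using $ka=ra-\delta a$, we get
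\begin{equation}\label{eq:p}
p\le ra-\delta a+(k-1)rv+O(\gamma v)\le r\Big(a-\frac v2\Big)+O(\gamma v).
\end{equation}
If $y\ge p/\gamma$, then $y-\alpha p\ge(1-\gamma)y+(1-\alpha)p$. This proves the claim, because $p\ge a\ge v/2-1$ is large.

So assume $y<p/\gamma$. As $p=O(M)$ and $m$ is large, the grains migrated in this round have volume at most $\gamma$. Hence $S-S'$ of the old bins retain grains of volume greater than $\frac1{k+1}-\gamma\ge1-kb$, and each of these holds at most $k-1$ blocks. After step~1, the old bins therefore hold at most $(k-1)S+S'$ blocks. At least $ka$ blocks lie in other bins, so $X$ contains exactly $a$ blocks.

Let $Y$ contain $a'\le a$ blocks. Then $Y$ occupies at least $a'+(v-\gamma)/\theta$ bins. Packing the blocks $k$ to a bin and adding the grains by First Fit shows that
\[
\OPT(Y)\le\max\Big\{\frac{a'}k,\ \frac{a'b+v}{1-1/m}\Big\}+1 .
\]
Since $a'=O(v)$ and $1/m\le\gamma$, the guarantee of Lemma~\ref{lem:freeze}(b) gives
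\[
a'+rv\le r\cdot\max\Big\{\frac{a'}k,\ \frac{a'}{k+1}+v\Big\}+O(\gamma v).
\]
If the first term attained the maximum, we would have $rv\le\delta a'/k+O(\gamma v)\le(1-\frac1{2k})rv+O(\gamma v)$, which is false for small $\gamma$. So the second term attains it, and $\frac{1-\delta}{k+1}a'=O(\gamma v)$. Thus $z\ge a-a'\ge a-O(\gamma v)$. By \eqref{eq:p}, $z-\alpha p\ge v/2-O(\gamma v)\ge1$.
\end{proof}

Suppose that each of the first $T\ge0$ rounds starts with $v\ge\gamma M$, and let $y_1,\dots,y_T$ count their grain migrations. The budget and Claim~\ref{claim:round} give
\[
y_0+(1-\gamma)(y_1+\dots+y_T)+T\le\alpha Mm .
\]
So the grains that remain have volume at least $\theta M-\frac{\alpha M}{1-\gamma}\ge\gamma M$, and round $T+1$ also starts with $v\ge\gamma M$. By induction the displayed inequality holds for every $T$, which is impossible for $T>\alpha Mm$. This proves part~(ii).

\subsection{The Additive Term Must Grow}

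We may assume that $R=(1+\e)/\alpha$. We may also assume that $\e\le\frac1{200}$, since otherwise the statement holds by adjusting the constant. Let $A'=A+2R\le A+4/\alpha$ and $J=\lfloor\frac1{64\e}\rfloor\ge3$. Let $m$ be a multiple of $2J$ that is sufficiently large in terms of all these parameters.

For $i=1,\dots,J$, let $d_i=1+i/J$. An item of \emph{type} $i$ has size $1/(md_i)$. The \emph{mass} of a set of items is its cardinality divided by $m$, so volume $x$ of type $i$ has mass $d_ix$. The first phase forces the algorithm to leave bins partly empty, to mix types, or to migrate. The second phase turns each of these into an excess of migrations.

\paragraph{First phase.}
Call an item \emph{fresh} if it has never been migrated, and let $g$ be the volume of the items that are not fresh. Let $x_i(B)$ be the volume of the fresh items of type $i$ in bin $B$, and let $x(B)=\sum_ix_i(B)$. Define
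\[
P_i=\sum_Bx_i(B)(1-x(B)),\qquad P=\sum_iP_i,\qquad Q=\sum_B\sum_{i\ne i'}x_i(B)x_{i'}(B),
\]
where the last sum is over ordered pairs. Let $D=P+Q/J+g$. While $D<J/16$, perform the following step. Choose a type $i$ with $P_i<\frac1{16}$, release volume $\frac12$ of that type, and wait as in Lemma~\ref{lem:freeze}(a).

\begin{claim}
The first phase ends after at most $J^2$ steps.
\end{claim}

\begin{proof}
Let $Z=P+Q=\sum_B\sum_ix_i(B)(1-x_i(B))$. We show that every step increases $Z+3g$ by at least $\frac18$. Suppose that, during a step with type $i$, earlier items of volume $g_1$ and new items of volume $g_2$ cease to be fresh.

First discard those earlier items, and write $x'$ for the resulting volumes. This decreases $Z$ by at most $g_1$, and $\sum_Bx_i'(B)(1-x'(B))\le P_i+g_1$. Next add the new items that are still fresh, with volume $z_B$ in bin $B$. We have $z_B\le\min\{\frac12,1-x'(B)\}$ and $\sum_Bz_B=\frac12-g_2$. So $Z$ increases by
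\[
\sum_Bz_B\big(1-z_B-2x_i'(B)\big)\ge\frac12\Big(\frac12-g_2\Big)-2(P_i+g_1).
\]
In total, $Z$ increases by at least $\frac18-3(g_1+g_2)$, as required.

As long as the phase continues, $Z+3g\le JD<J^2/16$. Hence there are at most $J^2/2+1\le J^2$ steps.
\end{proof}

The released items thus have volume at most $J^2/2$ and mass $M\le J^2$. For large $m$, First Fit packs any subset of them with volume $v$ into at most $v+2$ bins. In particular, the phase ends with $N_0\le RJ^2/2+A'\le A'J^2$ open bins.

For each bin $B$, let $f_B$ be a non-increasing function on $[0,1]$ that equals $d_i$ on an interval of length $x_i(B)$ for every $i$, and is $0$ elsewhere. For $f=f_B$, using $\alpha\le\frac12$ and then the triangle inequality,
\begin{align*}
\int_0^\alpha f-\alpha\int_0^1f&=(1-\alpha)\int_0^\alpha\big(f-f(\alpha)\big)+\alpha\int_\alpha^1\big(f(\alpha)-f\big)\\
&\ge\alpha\int_0^1|f-f(\alpha)|\ \ge\ \frac\alpha2\int_0^1\!\!\int_0^1|f(u)-f(u')|\,\mathrm du\,\mathrm du' .
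\end{align*}
The values $d_i$ are at least $1$ and differ by at least $1/J$. So the double integrals, summed over all bins, are at least $P+Q/J$. Let $H=\sum_B\int_0^\alpha f_B$, and let $M'\ge g$ be the mass of the items that are not fresh. The fresh items have mass $\sum_B\int_0^1f_B=M-M'$, and therefore
\begin{equation}\label{eq:excess}
H+M'\ge\alpha M+\frac\alpha2\Big(P+\frac QJ\Big)+(1-\alpha)g\ge\alpha M+\frac{\alpha D}2\ge\alpha M+\frac{\alpha J}{32}.
\end{equation}

\paragraph{Second phase.}
Form $X$ by taking fresh items from each bin in order of increasing size, for as long as the volume taken from that bin stays at most $1/R=\alpha/(1+\e)$. Each $f_B$ is non-increasing, and rounding loses at most one item per bin. So $X$ has mass at least $H/(1+\e)-N_0/m$.

While $X$ occupies $N>2A'$ bins, do the following. In each bin, discard items from $X$ one at a time until the volume left is at most $(1-2A'/N)/R$. Then apply Lemma~\ref{lem:freeze}(b) and replace $X$ by $Y$. If $Y$ occupies $N'$ bins, then $N'\le(1-2A'/N)N'+A'$, which means $N'\le N/2$. So there are at most $2\log_2J$ iterations.

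An iteration discards volume at most $2A'/R+N/m$, and hence mass at most $4\alpha A'+2N/m$. The final set $X$ has mass at most $4\alpha A'$. The rounding terms, including the initial one, add up to at most $5N_0/m\le4\alpha A'$. All items of the initial set $X$ that were neither discarded nor left at the end have been migrated. Adding the migrations of the first phase, the budget gives
\[
\alpha M\ge M'+\frac H{1+\e}-8\alpha A'(\log_2J+1).
\]
Multiply by $(1+\e)/\alpha$ and use \eqref{eq:excess}. Since $\e M\le\e J^2\le J/64$, we obtain
\[
16A'(\log_2J+1)\ge\frac J{32}-\e M\ge\frac J{64}.
\]
Thus $A+4/\alpha\ge A'=\Omega(J/\log J)$, which proves part~(iii).

\section{Lower Bound for Randomized Algorithms}\label{app:rand}

\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
As before, $R\ge1$. Fix integers $q,M,m\ge2$, and let $t_0=0$ and $t_u=M^u$ for $u\ge1$. In the random instance $I$, we release $n=Mm$ items of size $1/m$ at time $0$. Each item receives an independent uniform \emph{label} $u\in\{1,\dots,q\}$ and departs at time $t_u$. The \emph{initial packing} is the algorithm's packing right after the arrivals. It is independent of the labels. Expectations are over both the labels and the algorithm's random choices.

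Let $N_u$ be the number of bins of the initial packing that hold an item of label $u$ that is never migrated in the run on $I$. These bins are open throughout $[0,t_u)$. Let $I_u$ be obtained from $I$ by moving all departures after $t_u$ to time $t_u$. With the same random choices, the runs on $I$ and $I_u$ agree before $t_u$. Hence $\ALG(I_u)\ge t_uN_u$.

On $I_u$, the optimum uses at most $M$ bins before $t_{u-1}$, at cost at most $t_u$. After that, the remaining items have expected volume $M(q-u+1)/q$, and the optimum uses at most one bin more than their volume. So $\E\,\OPT(I_u)\le t_u(M(q-u+1)/q+2)$. Since $\spa(I_u)\le t_u$, competitiveness gives
\begin{equation}\label{eq:Nu}
\E N_u\le RM\,\frac{q-u+1}q+2R+A .
\end{equation}

The initial packing has at most $n$ bins, each with at most $m$ items. By Hoeffding's inequality and a union bound, with probability at least $1-nq\exp(-2m^{1/3})$ no bin has more than $m/q+m^{2/3}$ items with the same label. Fix $q$ and $M$, and let $m\to\infty$. The expected number of items of label $u$ that are never migrated is then at most $(m/q+m^{2/3})\,\E N_u+o(n)$. The expected number of items of label $u$ is $n/q$. By \eqref{eq:Nu}, the expected number of those that are migrated is at least
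\[
\frac nq\Big(1-R\,\frac{q-u+1}q-\frac{2R+A}M\Big)^+-o(n).
\]
The sum of these numbers over $u$ is at most $\alpha n$. Divide by $n$, and let first $m$, then $M$, and then $q$ tend to infinity. Since $R\ge1$, we obtain
\[
\alpha\ge\int_0^1(1-Rx)^+\,\mathrm dx=\frac1{2R}.\qedhere
\]
\end{proof}

\end{document}
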